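# Hilbert stability and Gieseker stability for vector bundles in all dimensions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We extend the equivalence of Hilbert and Mumford stability from smooth curves to normal projective varieties of any dimension. After a twist by a general syzygy bundle, a vector bundle is Hilbert stable if and only if it is Gieseker stable. No stability assumption on the variety is needed. Twists by powers of the polarization do not suffice: for these, the equivalence fails on every projective manifold of dimension at least two.

## Introduction

Let $X$ be a complex projective variety and $W\otimes\mathcal O_X\to\mathcal E$ a locally free quotient of rank $R$. It defines a morphism from $X$ to the Grassmannian $G(W,R)$ and, with $D:=\det\mathcal E$, homomorphisms
$$\psi^m\colon S^m\textstyle\bigwedge^RW\longrightarrow H^0(D^m).$$
If $\psi^m$ is surjective, its top exterior power $\varphi^m$ is the *$m$-th Hilbert point*. The quotient is *$m$-Hilbert (semi/poly)stable* if $\varphi^m$ is defined and is (semi/poly)stable for the action of $\mathrm{SL}(W)$.

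For bundles of large degree on a smooth curve, this notion agrees with Mumford stability. Gieseker and Morrison [GM] proved this in rank two, and Schmitt [S1] in every rank. Its interest is that a limit in the Hilbert scheme of a Grassmannian always carries a vector bundle. This underlies Gieseker's degeneration [G2] and Schmitt's Hilbert compactification [S2].

In higher dimensions, the constructions of moduli spaces by Gieseker [G1], Maruyama and Simpson keep $X$ fixed and let the bundle become singular (see [HL]). With Hilbert points, $X$ itself degenerates, and this causes trouble already in rank one. Asymptotic Hilbert semistability of a polarized variety bounds the multiplicities of its points [M] and implies K-semistability [RT]. It fails for some stable limits of surfaces of general type [WX]. Keller and Ross [KR] studied the related question for projective bundles and found Gieseker stable bundles whose projectivizations are not asymptotically Chow stable.

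We show that the theorem for curves holds in all dimensions if one twists by a suitable vector bundle. Let $n=\dim X$, $N:=(n+1)^2$ and $V:=\mathbb C^N$. For $f\in V\otimes H^0(\mathcal O_X(a))$ without zeros, define the dual syzygy bundle $U_f$ by
$$0\longrightarrow\mathcal O_X(-a)\xrightarrow{\ f\ }V\otimes\mathcal O_X\longrightarrow U_f\longrightarrow0 .$$

**Theorem 1.** *Fix $n\ge2$, $\delta$, $\ell$ and a polynomial $P$. There are constants $k_0$, $a_0(k)$ and $m_0(k,a)$ such that the following holds for $k\ge k_0$, $a\ge a_0$ and $m\ge m_0$.*

*Let $X\subset\mathbb P^\ell$ be a normal variety of dimension $n$ and degree $\delta$, and let $f\in V\otimes H^0(\mathcal O_X(a))$ be general. Then, for every vector bundle $E$ on $X$ with Hilbert polynomial $P$ such that $E(k)$ is globally generated and $h^0(E(k))=P(k)$, the quotient*
$$V\otimes H^0(E(k))\otimes\mathcal O_X\longrightarrow E(k)\otimes U_f$$
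*is*

1. *$m$-Hilbert stable if and only if $E$ is Gieseker stable;*
2. *$m$-Hilbert polystable if and only if $E$ is Gieseker polystable;*
3. *$m$-Hilbert semistable if and only if $E$ is Gieseker semistable with locally free Jordan–Hölder factors.*

*If $E$ is Gieseker semistable, the assumptions on $E(k)$ hold automatically, $V\otimes H^0(E(k))$ is the full space of sections of $E(k)\otimes U_f$, and $X$ is embedded in the Grassmannian.*

In particular, the variety may be K-unstable or have points of arbitrarily high multiplicity. The second result shows that $U_f$ cannot be omitted, however well behaved $X$ is.

**Theorem 2.** *Every projective manifold $X\subset\mathbb P^\ell$ of dimension $n\ge2$ carries a Gieseker stable bundle $E$ of rank $n+1$ such that, for every large $k$, the quotient $H^0(E(k))\otimes\mathcal O_X\to E(k)$ is $m$-Hilbert unstable for all large $m$. If $n\ge3$, this holds for every vector bundle in some irreducible component of the moduli space of stable sheaves.*

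Both proofs compare the Hilbert weight with Gieseker's weight. The former is smaller by an amount that measures the base loci of certain Plücker coordinates. In Theorem 2, a base locus of codimension two outweighs Gieseker's inequality. In Theorem 1, the relevant coordinates are products of linear combinations of the entries of $f$, with coefficients of degree bounded independently of $a$. For general $f$, all systems of $n+1$ such combinations have small base loci at the same time. The general principle that auxiliary data can stabilize a variety is familiar from twisted K-stability [D].

The resulting compactification (Remark 2.2.2) depends on $f$, and we do not classify its boundary. Nor do we determine which bundles are Hilbert stable when $U_f$ is omitted.

## 1. Preliminaries

### 1.1. Review of Gieseker stability

From now on, (semi/poly)stability of sheaves is meant in the sense of Gieseker. Let $r$ be the rank determined by $P$ and $\delta$, and put $p:=P(k)$. We write $H$ for the hyperplane class.

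Semistable sheaves on $\mathbb P^\ell$ with given Hilbert polynomial form a bounded family, and so do the varieties $X$ of Theorem 1. The following is [HL, Theorem 4.4.1], applied on $\mathbb P^\ell$.

**Theorem 1.1.1 (Le Potier).** *For all large $k$, the following holds for every $X$ and every torsion free sheaf $G$ on $X$ of rank at most $Nr$ with $P_G/\operatorname{rk}G=P/r$. The sheaf $G$ is (semi)stable if and only if $h^0(G(k))\ge P_G(k)$ and*
$$h^0(F(k))\ (\le)\ \frac pr\operatorname{rk}F$$
*for all $F\subset G$ with $0<\operatorname{rk}F<\operatorname{rk}G$. If $G$ is semistable and equality holds, then $P_F/\operatorname{rk}F=P/r$.*

### 1.2. Properties of Hilbert points

Let $W\otimes\mathcal O_X\to\mathcal E$ be as in the introduction, with $\psi^m$ surjective. A one parameter subgroup $\lambda$ of $\mathrm{GL}(W)$ is given by a basis of $W$ and integral weights. These induce weights on the Plücker coordinates and on their monomials. Let $w(m)$ be the largest total weight of a set of monomials that maps to a basis of $H^0(D^m)$. Put
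$$\mu^m(\lambda):=\frac{w(m)}{m\,h^0(D^m)}-R\,\overline w,$$
where $\overline w$ is the average weight on $W$. By the Hilbert–Mumford criterion, $\varphi^m$ is (semi)stable for a reductive subgroup of $\mathrm{SL}(W)$ if and only if $\mu^m(\lambda)\,(\ge)\,0$ for all its non-trivial one parameter subgroups.

Adding a constant to all weights does not change $\mu^m$, so we take them to be non-negative. Let $W_t$ be the span of the basis vectors of weight at least $t$. Let $\rho_t$ be the generic rank of $W_t\otimes\mathcal O_X\to\mathcal E$.

**Lemma 1.2.1.** *One has*
$$\mu^m(\lambda)\le\sum_{t\ge1}\Bigl(\rho_t-R\,\frac{\dim W_t}{\dim W}\Bigr).$$
*The inequality is strict if one of the maps $W_t\otimes\mathcal O_X\to\mathcal E$ has non-constant rank.*

*Proof.* A Plücker coordinate that is non-zero on $X$ involves at most $\rho_t$ vectors of $W_t$. Its weight is therefore at most $\sum\rho_t$. If a rank drops at $x$, all coordinates of weight $\sum\rho_t$ vanish at $x$. Their monomials then cannot span $H^0(D^m)$. ∎

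Now assume that $X$ is embedded in $G(W,R)$. Let $\mathfrak a_{m,j}D^m$ be the subsheaf of $D^m$ generated by the monomials of degree $m$ and weight at least $j$. By [M, Proposition 2.6 and the proof of Theorem 2.9],
$$w(m)=\sum_{j\ge1}h^0(\mathfrak a_{m,j}D^m)+O(m^n),\tag{1}$$
and the limits
$$\omega(\lambda):=\lim_{m\to\infty}\frac{w(m)}{m\,h^0(D^m)},\qquad \mu^\infty(\lambda):=\omega(\lambda)-R\,\overline w$$
exist. The second is the normalized Chow weight. We need the standard passage from Chow to Hilbert stability in a uniform form.

**Lemma 1.2.2.** *Fix a reductive subgroup $G\subset\mathrm{SL}(W)$ and the Hilbert polynomial of $(X,D)$. There is an $m_0$ with the following property. If $\mu^\infty(\lambda)>0$ for all non-trivial one parameter subgroups of $G$, then $\varphi^m$ is $G$-stable for all $m\ge m_0$.*

*Proof.* Choose $m_1$ such that the $m$-th Hilbert points embed the Hilbert scheme $\mathfrak H$ for all $m\ge m_1$. Fix a maximal torus $T\subset G$. Cut its space of cocharacters along the coordinate hyperplanes, and along the hyperplanes on which two weights of the $m_1$-th ambient representation agree. This gives finitely many pointed rational cones.

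All $\lambda$ in the interior of a maximal cone take a given point of $\mathfrak H$ to the same $T$-fixed limit. Hence $\mu^m$ is linear on each cone for every $m\ge m_1$. It therefore suffices to test the conjugates of finitely many $\lambda$.

For each of these, $m\,h^0(D^m)\mu^m(\lambda)$ is a polynomial in $m$. It depends only on the connected component of $\mathfrak H^\lambda$ containing the limit point, so only finitely many polynomials occur. Those with $\mu^\infty(\lambda)>0$ are positive for $m\ge m_0$. ∎

Let $\mathfrak b\neq 0$ be an ideal sheaf such that $\mathfrak bD$ is globally generated. Choose a resolution $\pi$ of $X$ on which $\mathfrak b$ becomes the ideal of a divisor $B$. Then $\pi^*D-B$ is nef, and we put $\operatorname{vol}(\mathfrak bD):=(\pi^*D-B)^n$. One has
$$h^0(\mathfrak b^mD^m)=\operatorname{vol}(\mathfrak bD)\,\frac{m^n}{n!}+O(m^{n-1}).$$

**Lemma 1.2.3.** *Let $0\le\alpha\le\beta$ be integers. Suppose that the Plücker coordinates of weight at least $\alpha$ generate $\mathfrak bD$, where $\operatorname{vol}(\mathfrak bD)\ge(1-\varepsilon)(D^n)$. Suppose also that some coordinate $\sigma$ of weight at least $\beta$ is non-zero on $X$. Then*
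$$\omega(\lambda)\ge(1-\varepsilon)\Bigl(\alpha+\frac{\beta-\alpha}{n+1}\Bigr).$$

*Proof.* For $0\le i\le m$ and $j\le m\alpha+i(\beta-\alpha)$, the sheaf $\mathfrak a_{m,j}D^m$ contains $\sigma^i\mathfrak b^{m-i}D^{m-i}$. By (1),
$$w(m)\ge\frac{\operatorname{vol}(\mathfrak bD)}{n!}\Bigl(\alpha m^{n+1}+(\beta-\alpha)\sum_{i=1}^m(m-i)^n\Bigr)+O(m^n).$$
Divide by $m\,h^0(D^m)$ and pass to the limit. ∎

### 1.3. A lemma about general forms

For $n+1$ sections of a line bundle on $X$, we call the degree of the induced rational map to $\mathbb P^n$ their *moving degree*. It is set equal to zero if the map is not defined or not dominant. It equals the volume of the subsheaf that the sections generate.

The moving degree is lower semicontinuous in families. Indeed, a general fibre of a dominant map consists of simple points, which lie in the smooth locus and off the base locus. These points persist under small deformations.

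**Lemma 1.3.1.** *For every $c$ there is a $b=b(c,n,\ell)$ such that, for $a>b$, a general $f\in V\otimes H^0(\mathcal O_X(a))$ has the following property. For every $(n+1)\times N$ matrix $y$ of forms of degree $c$ which has rank $n+1$ at the generic point of $X$, the entries of $yf$ have moving degree at least $(a-b)^n\delta$.*

*Proof.* These matrices form a variety $Y$ whose dimension is bounded in terms of $c$, $n$ and $\ell$. Choose $d$ with $\binom{d+n}{n}>\dim Y$, and put $b:=nc+d$. The pairs $(y,f)$ that violate the assertion form a closed set $\Sigma$. Each fibre $\Sigma_y$ is a cone in $V\otimes H^0(\mathcal O_X(a))$.

Fix $y$, and choose a square submatrix $y'$ of size $n+1$ whose determinant is non-zero on $X$. Let $z_0,\dots,z_n$ be linear forms without common zero on $X$. Extend the column vector
$$\operatorname{adj}(y')\,(z_0^{a-b},\dots,z_n^{a-b})^{\mathsf T}$$
by zeros to a vector $f^0$ of length $N$. Its entries have degree $a-d$. For $0\ne h\in H^0(\mathcal O_X(d))$ we get
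$$y\,(hf^0)=h\det(y')\,(z_0^{a-b},\dots,z_n^{a-b})^{\mathsf T},$$
which has moving degree $(a-b)^n\delta$.

So the cone $\Sigma_y$ meets the linear space $H^0(\mathcal O_X(d))f^0$ only in the origin. Its codimension is therefore at least
$$h^0(\mathcal O_X(d))\ge\tbinom{d+n}{n}>\dim Y.$$
It follows that the projection of $\Sigma$ to $V\otimes H^0(\mathcal O_X(a))$ is not dense. ∎

## 2. Proof of Theorem 1

### 2.1. The embeddings

Choose $k_0$ such that Theorem 1.1.1 holds for $k\ge k_0$ and all the semistable sheaves occurring there are $(k_0-1)$-regular. Fix $k\ge k_0$, and put
$$W:=V\otimes H^0(E(k)),\qquad\mathcal E:=E(k)\otimes U_f,\qquad A:=\det E(k).$$
Then $R=r(N-1)$ and $D=A^{N-1}(ra)$, and there is an exact sequence
$$0\longrightarrow E(k-a)\longrightarrow V\otimes E(k)\longrightarrow\mathcal E\longrightarrow0.\tag{2}$$

Suppose that $E$ is semistable. Since $X$ is normal and $n\ge2$, the groups $H^0(E(k-a))$ and $H^1(E(k-a))$ vanish for large $a$. The bound on $a$ is uniform, because the pairs $(X,E)$ form a bounded family. Hence $W=H^0(\mathcal E)$ by (2).

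As $\mathcal E(-1)$ is globally generated, $W$ surjects onto the sections of $\mathcal E$ over every subscheme of length two. Thus $X$ is embedded in $G(W,R)$. For fixed $a$, only finitely many Hilbert polynomials of $(X,D)$ occur.

### 2.2. Proof of the theorem

Let $E=\bigoplus_\nu E_\nu$ be polystable, with stable summands $E_\nu$ that need not be distinct. Put $W^\nu:=V\otimes H^0(E_\nu(k))$. The main step, proved in Section 2.3, is the following.

**Proposition 2.2.1.** *There is an $a_0$ such that, for $a\ge a_0$, every $X$ and general $f$, the following holds for all polystable bundles $E$ with Hilbert polynomial $P$. Every non-trivial one parameter subgroup $\lambda$ of $\prod_\nu\mathrm{SL}(W^\nu)$ satisfies $\mu^\infty(\lambda)>0$.*

Granting this, choose $m_0$ by Lemma 1.2.2. Up to conjugacy, only finitely many groups $\prod\mathrm{SL}(W^\nu)$ occur. Let $m\ge m_0$.

*From bundles to Hilbert points.* If $E$ is stable, the proposition shows that $\varphi^m$ is stable.

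If $E$ is polystable, let $T$ be the identity component of the subgroup of $\mathrm{SL}(W)$ that acts by a scalar on each $W^\nu$. A Plücker coordinate that is non-zero on $X$ involves exactly $(N-1)\operatorname{rk}E_\nu$ vectors of $W^\nu$. These numbers are proportional to $\dim W^\nu$, so $T$ fixes a vector $\tilde\varphi$ over $\varphi^m$.

The identity component of the centralizer of $T$ is $T\cdot\prod\mathrm{SL}(W^\nu)$. The orbit of $\tilde\varphi$ under this group is closed, by the proposition and Lemma 1.2.2. Luna's criterion [Lu] says that a vector fixed by a reductive subgroup has a closed orbit if its orbit under the centralizer of that subgroup is closed. Hence $\varphi^m$ is polystable.

Next, let $E$ be semistable and filtered by subbundles $F_i$ with the same reduced Hilbert polynomial as $E$. A one parameter subgroup associated with the flag $V\otimes H^0(F_i(k))$ degenerates the quotient defined by $E$ to the one defined by $\operatorname{gr}E$. All members of this family embed $X$. So the Hilbert point of $\operatorname{gr}E$ lies in the orbit closure of $\varphi^m$. If the Jordan–Hölder factors of $E$ are locally free, we may take $\operatorname{gr}E$ to be polystable. Then $\varphi^m$ is semistable, because semistability is an open condition.

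*From Hilbert points to bundles.* Let $\varphi^m$ be (semi)stable, and let $F\subset E$ have rank strictly between $0$ and $r$, with $H^0(F(k))\neq0$. Give weight $1$ to $V\otimes H^0(F(k))$ and weight $0$ to a complement. Lemma 1.2.1 yields
$$0\ (\le)\ \mu^m(\lambda)\le(N-1)\Bigl(\operatorname{rk}F-\frac rp\,h^0(F(k))\Bigr).$$
By Theorem 1.1.1, $E$ is (semi)stable. If $F$ has the same reduced Hilbert polynomial as $E$, the right hand side is zero. The last assertion of Lemma 1.2.1 then forces $F$ to be a subbundle. So the Jordan–Hölder factors of $E$ are locally free.

Finally, suppose that $\varphi^m$ is semistable and $E$ is not polystable. Then there is a non-split sequence $0\to F\to E\to Q\to0$ of semistable bundles with equal reduced Hilbert polynomials. It remains non-split after tensoring with $U_f$, since $\mathcal O_X$ is a direct summand of $\mathcal End(U_f)$. Consequently
$$\dim\operatorname{End}(E\otimes U_f)<\dim\operatorname{End}((F\oplus Q)\otimes U_f).$$
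The Hilbert point of $F\oplus Q$ is therefore not in the orbit of $\varphi^m$. By the above, it is semistable and lies in the closure of that orbit. Hence $\varphi^m$ is not polystable. ∎

**Remark 2.2.2.** Form the GIT quotient of the union of the finitely many Hilbert schemes of $G(W,R)$ that occur. It is a projective scheme, and each of its points is represented by a projective scheme carrying a vector bundle. By Theorem 1, the isomorphism classes of the pairs $(X,E(k)\otimes U_f)$, with $E$ polystable and $f$ general, inject into it. This is a Hilbert compactification in arbitrary dimension, in which $X$ is allowed to vary.

### 2.3. Proof of Proposition 2.2.1

In this section, *bounded* means bounded in terms of $n,\delta,\ell,P,k$. Such bounds are independent of $X$, $E$, $\lambda$, $a$ and $f$.

Adding a constant to the weights on a single $W^\nu$ does not change $\mu^\infty$, by the proportionality noted in Section 2.2. So we may assume that the least weight on each $W^\nu$ is $0$. Let $L\ge1$ be the largest weight. For $1\le t\le L$, the space $W_t=\bigoplus W_t^\nu$ is non-zero, and each $W_t^\nu$ is a proper subspace of $W^\nu$.

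**Step 1: the filtration at the generic point.** Let $K=\mathbb C(X)$, and let $\mathbf E$ be the generic fibre of $E(k)$. Let $G_t\subset V\otimes\mathbf E$ be the $K$-span of $W_t$, and put $d_t:=\dim_KG_t$.

Choose sections $e_1,\dots,e_r$ of $E(k)$ that form a basis of $\mathbf E$, each lying in one of the summands. Put $\mathbf E_i:=\langle e_1,\dots,e_i\rangle$. The spaces $G_t$ induce a filtration on
$$V\otimes(\mathbf E_i/\mathbf E_{i-1})=V\otimes K.$$
Denote its weights by $u_{i1}\ge\dots\ge u_{iN}$. They lie in $[0,L]$, and
$$\sum_{i,j}u_{ij}=\sum_{t=1}^Ld_t .\tag{3}$$

Apply Theorem 1.1.1 to the saturated subsheaf of the semistable bundle $V\otimes E$ determined by $G_t$. It gives
$$\gamma_t:=d_t-\frac rp\dim W_t\ \ge\ 0 .$$
If $d_t=Nr$, this inequality holds trivially and is strict. If $\gamma_t>0$, then $\gamma_t\ge1/p$.

If $\gamma_t=0$, the subsheaf has the same reduced Hilbert polynomial as $E$. Since the $E_\nu$ are stable, it has the form $\bigoplus V_\nu\otimes E_\nu$, with subspaces $V_\nu\subset V$ not all zero. Equality also forces $W_t^\nu=V_\nu\otimes H^0(E_\nu(k))$, so all $V_\nu$ are proper. Therefore $u_{iN}<t\le u_{i1}$ for some $i$.

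Summing over $t$ gives
$$\frac{N-1}N\sum_{t=1}^L\gamma_t+\frac1N\sum_{i=1}^r(u_{i1}-u_{iN})\ \ge\ \frac L{Np}.\tag{4}$$

**Step 2: Plücker coordinates of large weight.** For each $i$, choose vectors
$$x_{ij}\in G_{u_{ij}}\cap(V\otimes\mathbf E_i),\qquad j=1,\dots,N,$$
whose classes form a basis of $V\otimes K$. Let $y_{i1},\dots,y_{iN}\in V^*\otimes K$ be the dual basis.

Given indices $j_1,\dots,j_r$, take the wedge product of the $R$ vectors $x_{ij}$ with $j\ne j_i$. The map $\bigwedge^{N-1}V\otimes\mathcal O_X\to\det U_f$ is the wedge product with $f$. Using the filtration by the spaces $\mathbf E_i\otimes U_f$, we see that our wedge product maps to a non-zero $K$-multiple of
$$\eta^{N-1}\prod_{i=1}^ry_{ij_i}(f),\qquad\text{where }\eta:=e_1\wedge\dots\wedge e_r\in H^0(A).$$
The multiplier does not depend on $f$. Each $x_{ij}$ is a $K$-linear combination of basis vectors of $W_{u_{ij}}$. Expanding, we obtain an identity of rational sections of $D$,
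$$\eta^{N-1}\prod_{i=1}^ry_{ij_i}(f)=\sum_Ig_I\,\sigma_I.\tag{5}$$
Here $g_I\in K$, and the $\sigma_I$ are Plücker coordinates of weight at least $\sum_{i,j}u_{ij}-\sum_iu_{ij_i}$.

We now bound the denominators in (5). For a bounded $c_0$, the bundle $A^{-1}(c_0)$ has a non-zero section $\theta$, and all sections of $\mathcal O_X(c_0)$ are restrictions of forms. By Cramer's rule, the coordinates of any section of $E(k)$ in the basis $(e_i)$ are quotients of forms of degree $c_0$.

The $x_{ij}$, $y_{ij}$ and $g_I$ can be computed from such coordinates by Gaussian elimination. The number of arithmetic operations is bounded in terms of $N$ and $p$, and $f$ is not involved. Hence there are a bounded $c$ and a form $q$ of degree $c$, non-zero on $X$, such that all $qg_I$ and all entries of $\hat y_{ij}:=qy_{ij}$ are forms of degree $c$. Multiplying $q$ by a power of a linear form, we may use the same $c$ in all cases.

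Take $f$ as in Lemma 1.3.1 for this $c$. This choice is independent of $E$ and $\lambda$. Put $u_i^*:=u_{i,N-n}$ and
$$\alpha:=\sum_{i,j}u_{ij}-\sum_iu_i^*,\qquad\beta:=\sum_{i,j}u_{ij}-\sum_iu_{iN}.$$
For each $i$, the $n+1$ sections
$$\hat y_{ij}(f)\in H^0(\mathcal O_X(a+c)),\qquad N-n\le j\le N,$$
have moving degree at least $(a-b)^n\delta$. In particular, none of them is zero. By (5) with all $j_i=N$, some Plücker coordinate of weight at least $\beta$ is non-zero on $X$.

Let $\mathfrak b_i$ be the base ideal of these $n+1$ sections. Let $\mathfrak b$ be the base ideal of the Plücker coordinates of weight at least $\alpha$. Clearing denominators in (5) gives
$$\mathfrak b\ \supset\ q\,(\eta\theta)^{N-1}\cdot\mathfrak b_1\cdots\mathfrak b_r .\tag{6}$$

**Step 3: the volume of $\mathfrak bD$.** On a common resolution of these ideals, let $M$ and $M_i$ be the nef divisors defined by $\mathfrak bD$ and $\mathfrak b_i\mathcal O_X(a+c)$. By (6), and because $A$ is effective, there is a bounded $c_1$ such that $M+c_1H-\sum M_i$ is linearly equivalent to an effective divisor. The Khovanskii–Teissier inequality [La, §1.6] gives
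$$(M+c_1H)^n\ \ge\ \Bigl(\sum_iM_i\Bigr)^n\ \ge\ \Bigl(\sum_i(M_i^n)^{1/n}\Bigr)^n\ \ge\ r^n(a-b)^n\delta .$$

Put $c_2:=(N-1)c_0$. Both $D-M$ and $(ra+c_2)H-D$ are effective classes. Hence
$$M^jH^{n-j}\le(ra+c_2)^j\delta\quad\text{for all }j,\qquad (D^n)\le(ra+c_2)^n\delta.$$
Expanding $(M+c_1H)^n$, we find
$$\operatorname{vol}(\mathfrak bD)=M^n\ge(1-\varepsilon)(D^n),\qquad\varepsilon=c_3/a,$$
with $c_3$ bounded.

**Step 4: conclusion.** Let $\bar u_i$ be the average of $u_{i1},\dots,u_{iN}$. Since $\beta\le rNL$, Lemma 1.2.3 gives
$$\omega(\lambda)\ \ge\ \sum_i\Bigl(N\bar u_i-u_i^*+\frac{u_i^*-u_{iN}}{n+1}\Bigr)-\varepsilon rNL .$$
The $u_{ij}$ decrease with $j$, so
$$\bar u_i-u_i^*\ \ge\ \frac1N(u_{i1}-u_i^*)-\frac nN(u_i^*-u_{iN}).$$
Our choice $N=(n+1)^2$ gives $\frac1{n+1}-\frac nN=\frac1N$. Hence
$$\omega(\lambda)\ \ge\ (N-1)\sum_i\bar u_i+\frac1N\sum_i(u_{i1}-u_{iN})-\varepsilon rNL .$$
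Subtract
$$R\,\overline w=\frac{N-1}N\cdot\frac rp\sum_{t=1}^L\dim W_t$$
and use (3) and (4). The result is
$$\mu^\infty(\lambda)\ \ge\ L\Bigl(\frac1{Np}-\frac{c_3rN}a\Bigr).$$
This is positive for $a>c_3rN^2p$. ∎

## 3. Proof of Theorem 2

In this section $X$ is smooth, and we consider the quotients $H^0(E(k))\otimes\mathcal O_X\to E(k)$.

### 3.1. An obstruction in codimension two

Let $E$ be a bundle of rank $r\ge 2$ and $F\subset E$ a saturated subsheaf of rank $r-1$. Assume that $c_1(E)$ and $c_1(F)$ are numerically trivial. Then $E/F$ is the twist of an ideal sheaf $I_Z$, with $\operatorname{codim}Z\ge2$, by a numerically trivial line bundle. Let $z$ be the degree of the part of $Z$ of codimension two. Define $\gamma$ by
$$(r-1)P_E(k)-rP_F(k)=\gamma\,\frac{k^{n-2}}{(n-2)!}+\text{lower terms}.$$
Gieseker semistability requires only $\gamma\ge0$.

**Proposition 3.1.1.** *If $\gamma<z/(6r)$, then for every large $k$ the bundle $E(k)$ is $m$-Hilbert unstable for all large $m$.*

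*Proof.* Give weight $1$ to $H^0(F(k))$ and weight $0$ to a complement. Non-zero Plücker coordinates have weight at most $r-1$, and those of weight $r-1$ lie in $I_ZD$. By (1),
$$w(m)\le m(r-2)\,h^0(D^m)+\sum_{i=1}^mh^0(I_Z^iD^m)+O(m^n).$$

Let $B$ be the exceptional divisor of the blow-up of $Z$. For large $k$, the divisor $D-xB$ is nef for $0\le x\le1$. Moreover,
$$(D-xB)^n=\delta(rk)^n-\tbinom n2x^2z'(rk)^{n-2}+O(k^{n-3}).$$
Here $z'\ge z$ is the degree of the codimension two part of $Z$, counted with Samuel multiplicities. Passing to Riemann sums, we get
$$\omega(\lambda)\le r-2+\int_0^1\frac{(D-xB)^n}{(D^n)}\,dx\le r-1-\frac{n(n-1)z}{6\delta r^2k^2}+O(k^{-3}).$$
On the other hand,
$$r\,\overline w=r\,\frac{P_F(k)}{P_E(k)}=r-1-\frac{n(n-1)\gamma}{\delta rk^2}+O(k^{-3}).$$
Thus $\mu^\infty(\lambda)<0$ for large $k$. ∎

### 3.2. Construction of the bundle

Put $s:=4n$ and $t:=s^2(n+1)/2$. Choose $n+1$ forms of degree $sn$ without common zero on $X$. Use them to define $F$ by
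$$0\longrightarrow F\longrightarrow\mathcal O_X(s)^{n+1}\longrightarrow\mathcal O_X(s(n+1))\longrightarrow0 .\tag{7}$$
The bundle $F$ has rank $n$, with $c_1(F)=0$ and $\operatorname{ch}_2(F)=-ntH^2$.

It is a twist of the pullback of $\Omega_{\mathbb P^n}$ under a finite morphism, so it is slope polystable [HL, Lemma 3.2.3]. By Kodaira vanishing, $H^0(F^\vee(s))=\mathbb C^{n+1}$. An endomorphism of $F$ is therefore given by a constant matrix having our vector of forms as an eigenvector. The forms are linearly independent, so the matrix is scalar. Hence $F$ is slope stable.

The Koszul complex resolves $F$ by sums of the bundles $\mathcal O_X(s-jsn)$ with $1\le j\le n$. Since $t>sn^2$, the bundle $F(t)$ is globally generated, and Kodaira vanishing gives
$$H^i(F(t)\otimes K_X)=0\qquad\text{for }i>0.\tag{8}$$

Let $Z\subset X$ be cut out by general forms $g_1$ and $g_2$ of degrees $1$ and $t-1$. A general section $\sigma$ of $F(t)$ has no zero on $Z$. So the cokernel $E$ of
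$$(g_2,-g_1,\sigma)\colon\ \mathcal O_X(-t)\longrightarrow\mathcal O_X(-1)\oplus\mathcal O_X(1-t)\oplus F$$
is a vector bundle of rank $r=n+1$. It fits into an exact sequence
$$0\longrightarrow F\longrightarrow E\longrightarrow I_Z\longrightarrow0 .$$
We have
$$z=(t-1)\delta,\qquad\gamma=nt\delta-n(t-1)\delta=n\delta .$$
As $t-1>6n(n+1)$, this gives $0<\gamma<z/(6r)$. So Proposition 3.1.1 applies.

It remains to check that $E$ is Gieseker stable. It is slope semistable, being an extension of slope stable sheaves of slope zero. Let $G\subset E$ be a non-zero proper saturated subsheaf of slope zero. Then $G\cap F$ is saturated in $F$ and has degree zero, so it is $0$ or $F$.

In the first case, $G$ is a reflexive subsheaf of $I_Z$ of rank one and degree zero. Such a sheaf would equal $\mathcal O_X$, which is impossible. In the second case, $G=F$, and $F$ satisfies the strict Gieseker inequality because $\gamma>0$.

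### 3.3. Deformations

Let $n\ge3$. The dual of (7) and Kodaira vanishing give $H^1(F^\vee(-j))=0$ for $j\ge0$. By (8) and Serre duality, $H^2(F^\vee(-t))=0$. The Koszul resolution of $I_Z$ now gives
$$\operatorname{Ext}^1(F,I_Z)=0.$$

Take an irreducible family of stable sheaves which contains $E$ and maps onto a component of the moduli space. By [HL, Proposition 2.2.7], the relative Quot scheme is smooth over the base at the quotient $E\to I_Z$. An irreducible component of the Quot scheme through this point therefore dominates the base. Being proper, it maps onto the base.

So every member $E'$ of the family contains a subsheaf $F'$ with $P_{F'}=P_F$ and numerically trivial first Chern class. Since $E'$ is slope semistable, saturating $F'$ changes it only in codimension at least two. This can only decrease $\gamma$ and increase $z$. Hence Proposition 3.1.1 applies to every locally free $E'$. ∎
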